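# Sharp rates of convergence for Pólya urns with immigration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of white balls in a Pólya urn that receives extra black balls according to an arbitrary schedule. For urns with whole numbers of balls, we determine the Kolmogorov distance between the scaled count and its limit up to absolute constants, uniformly in the number of draws, the initial composition and the schedule. For arbitrary real weights we find the exact order in the number of draws, and under mild conditions the first correction term and the limiting constant. For the generalized gamma urns of Peköz, Röllin and Ross, this gives the sharp dependence on all parameters and the exact constant in their rate. We also remove the logarithmic factors from their bounds for plane trees, excursions and meanders.

## 1. Introduction

Pólya urns with immigration describe degrees in preferential attachment graphs, block counts of random partitions, and statistics of random trees and walks. Their non-Gaussian limits were identified for homogeneous schemes by Janson (2006) and Flajolet, Dumas and Puyhaubert (2006), for periodic schemes by Banderier, Marchal and Wallner (2020) and Kuba (2024), and for random schedules by Peköz, Röllin and Ross (2019). Less is known about the speed of convergence. Peköz, Röllin and Ross (2016), cited below as PRR, treated the urn that starts with one black ball and receives another after every $l$th draw. They showed by Stein's method that the Kolmogorov distance to the generalized gamma limit has order $n^{-l/(l+1)}$, with unspecified constants depending on $l$ and the initial composition.

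We find this distance for general schedules, where the limit usually has no convenient description. Our results follow from a general bound (Theorem 1.11) that compares the laws at consecutive times and involves only the increments of the probability mass function. We control these increments by log-concavity and by varying the initial composition of the urn.

### 1.1. Pólya urn with general immigration

Fix real numbers $w>0$, $a_0=b>0$ and $a_1,a_2,\ldots\ge0$. The urn starts with white weight $w$ and black weight $b$. At each draw a color is chosen with probability proportional to its weight, and that weight increases by one. After the $i$th draw, black weight $a_i$ is added. Put
$$A_n=a_0+\cdots+a_n,\qquad s_n=w+n+A_n,\qquad g_n=\prod_{i<n}(1+1/s_i).$$
The white weight $N_n$ after $n$ draws is a Markov chain that moves from $x$ to $x+1$ with probability $x/s_n$ and otherwise stays put. We assume throughout that $\sum 1/s_n=\infty$, that is, $g_n\to\infty$; otherwise $N_n$ is eventually constant. The case $b=0$ reduces to $b>0$ by waiting for the first immigration.

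Conditioning on the last draw, as in Lemma 4.1 of PRR, gives
$$\mathbb E\prod_{j=0}^{m-1}(N_n+j)=\prod_{j=0}^{m-1}(w+j)\prod_{i<n}(1+m/s_i).\tag{1.1}$$
The martingale $W_n=N_n/g_n$ therefore converges to a limit $W$, almost surely and in every $L^m$. Our object of study is
$$D_n=d_{\rm K}(\mathscr L(W_n),\mathscr L(W))=\sup_y\big|\mathbb P[W_n\le y]-\mathbb P[W\le y]\big|.$$
Write $p_n(x)=\mathbb P[N_n=x]$ for $x\in w+\mathbb Z$, and $\|p_n\|=\max_xp_n(x)$. Let $\sigma_n^2$ and $\sigma^2=\sigma_\infty^2$ be the variances of $W_n$ and $W$. By (1.1),
$$\sigma_n^2=w(w+1)\prod_{i<n}\big(1-(s_i+1)^{-2}\big)-w^2-w/g_n.\tag{1.2}$$
If $b\ge1$, a hat refers to the urn started from $(w+1,b-1)$ with the same immigration. It has the same $s_n$ and $g_n$, so $\hat\sigma_n^2$ is given by (1.2) with $w+1$ in place of $w$ and $s_i$ unchanged. We write $x\asymp y$ if $x/y$ lies between two positive constants.

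**Theorem 1.1.** *Suppose that $w\ge1$, $b\ge1$ and no $A_n$ lies in $(1,2)$. (This includes every urn with integer weights.) Then for all $n\ge0$, with absolute constants,*
$$D_n\asymp R_n:=\frac1{g_n}+\frac{\hat\sigma-\hat\sigma_n}{\sigma}.$$
*If $b\ge2$, then $D_n\asymp 1-\sigma_n^2/\sigma^2$, again with absolute constants.*

For a fixed urn no restriction on the weights is needed, and the distance always has the order of the largest atom.

**Theorem 1.2.** *For every urn, with constants not depending on $n$,*
$$D_n\asymp\|p_n\|\asymp r_n:=g_n^{-\min(1,w)}+\prod_{i<n}(1-A_i/s_i).$$
*In particular, $D_n\asymp g_n^{-\min(1,w)}$ if $A_i\ge1$ for some $i$.*

The sequence $g_n/s_n$ is nonincreasing; let $\rho\ge0$ be its limit. We write $\{t\}$ for the fractional part of $t$.

**Theorem 1.3.** *Suppose that $w\ge1$ and $A_i\ge3$ for some $i$. Then $W$ has a density $f$ that is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$, and*
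$$h(y)=\frac{d}{dy}\big[y(1-\rho y)f(y)\big]$$
*extends continuously to $0$. Uniformly in $t\ge0$, with $y=t/g_n$,*
$$\mathbb P[N_n\le t]=\mathbb P[W\le y]+\frac1{g_n}\Big[\Big(\frac12-\{t-w\}\Big)f(y)-\frac12h(y)\Big]+o(1/g_n).\tag{1.3}$$
*Consequently, $g_nD_n\to\frac12\sup_{y\ge0}\big(f(y)+|h(y)|\big)$.*

**Remark 1.4.** The closest earlier result is Theorem 1.2 of PRR. It was preceded by work on $l=1$ in Peköz, Röllin and Ross (2013), and was extended to joint laws and general initial weights, for the same schedule, in Peköz, Röllin and Ross (2017). Without immigration, Theorem 1.2 gives the order $n^{-\min(1,w,b)}$ found by Janson (2020). The rates for general schedules, the uniformity in Theorem 1.1 and the general expansion (1.3) appear to be new.

**Remark 1.5.** If $(a_i)$ is periodic with average $\bar a>0$, then Theorem 1.2 gives $D_n\asymp n^{-\min(1,w)/(1+\bar a)}$. This covers balanced triangular urns and Young–Pólya urns. For random schedules, the theorems apply conditionally on the schedule.

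If $K_n$ is the number of blocks in the Ewens–Pitman partition with parameters $0<\alpha<1$ and $\theta>-\alpha$, then $K_{n+1}+\theta/\alpha$ is an urn with $w=1+\theta/\alpha$ and all $a_i=(1-\alpha)/\alpha$. Hence $D_n\asymp n^{-\min(\alpha,\alpha+\theta)}$. For $\theta>0$, Dolera and Favaro (2020) proved an upper bound of this order for $K_n/n^\alpha$.

**Remark 1.6.** For the fractional weights excluded from Theorem 1.1 we obtain the order in $n$, but not absolute constants. Some restriction in that theorem is necessary: if $w<1$ and $b\ge2$, then $R_n\asymp1/g_n$ while $D_n\asymp g_n^{-w}$. We have not tried to evaluate the absolute constants.

### 1.2. Applications to generalized gamma approximation

Let ${\rm GG}(\alpha,\beta)$ be the law with density $\beta y^{\alpha-1}e^{-y^\beta}/\Gamma(\alpha/\beta)$, $y>0$. For positive integers $l$ and $w$, let $\mathcal P^l_n(1,w)$ be the law of $N_n$ when $a_i=1$ for $i=0,l,2l,\ldots$ and $a_i=0$ otherwise. Let $Z\sim{\rm GG}(w,l+1)$ have density $\varphi$. Theorem 1.2 of PRR states that $N_n/\mu_n$ converges to $Z$ with Kolmogorov distance of order $n^{-l/(l+1)}$, where
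$$\mu_n=\Big(\frac{l+1}w\,\mathbb EN_n^{l+1}\Big)^{1/(l+1)}\sim(l+1)(n/l)^{l/(l+1)}.$$

**Theorem 1.7.** *Let $N_n\sim\mathcal P^l_n(1,w)$ and $\nu_n=\mathbb EN_n/\mathbb EZ$.*

(i) *For all $n\ge0$ and $l,w\ge1$, with absolute constants,*
$$d_{\rm K}\big(\mathscr L(N_n/\nu_n),{\rm GG}(w,l+1)\big)\asymp\Big(\frac w{w+n}\Big)^{l/(l+1)}\min\Big\{l,\ \log\Big(e+\frac n{w+l}\Big)\Big\}.$$

(ii) *For fixed $l$ and $w$, and with $\gamma=l(l+1)\,\mathbb EZ^l/(2w)$,*
$$\lim_{n\to\infty}\mu_n\,d_{\rm K}\big(\mathscr L(N_n/\mu_n),{\rm GG}(w,l+1)\big)=\frac12\sup_{y>0}\varphi(y)\Big(1+\big|w+2\gamma y-(l+1)y^{l+1}\big|\Big).$$

**Remark 1.8.** For $w=1$ and large $n$, part (i) gives $D_n\asymp l/g_n$, whereas $1-\sigma_n^2/\sigma^2\le4/g_n$ by Lemma 3.1 below. Thus the second statement of Theorem 1.1 does not extend to $b=1$.

### 1.3. Applications to plane trees, excursions and meanders

Let $T_{n,k}$ be the number of vertices in the subtree spanned by the root and $k$ uniformly chosen distinct vertices of a uniform plane tree with $n$ vertices. Let $S^e_{2n}$ be a simple random walk excursion of length $2n$, and let $U$ be independent and uniform on $\{0,\ldots,2n\}$. Let $S^m_n$ be a simple random walk meander of length $n$.

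**Theorem 1.9.** *For fixed $k\ge1$, each of the following distances has exact order $n^{-1/2}$:*

(i) $d_{\rm K}\big(\mathscr L(T_{n,k}/\sqrt n),{\rm GG}(2k,2)\big)$;

(ii) $d_{\rm K}\big(\mathscr L(S^e_{2n}(U)/\sqrt n),{\rm GG}(2,2)\big)$;

(iii) $d_{\rm K}\big(\mathscr L(S^m_n(n)/\sqrt{2n}),{\rm GG}(2,2)\big)$.

**Remark 1.10.** Theorems 1.8 and 1.11 of PRR give $O(n^{-1/2}\log n)$ for these statistics, and their Remark 1.9 anticipates that the logarithm is unnecessary. Their statement for the meander has an extra factor $2$ in the scaling; the scaling above is the one that follows from their Proposition 3.3.

### 1.4. A general approximation result

Write $\Delta p(x)=p(x+1)-p(x)$ and $\chi(u)=\max\{u(1-u),0\}$, and put
$$\mathcal E_i=\max_{x\in w+\mathbb Z}\chi(x/s_i)\,|\Delta p_i(x)|+3\|p_i\|/s_i.$$

**Theorem 1.11.** *If $\sum_i\mathcal E_i<\infty$, then $W$ has no atoms and, for all $n$,*
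$$\tfrac12\|p_n\|\le D_n\le\|p_n\|+\sum_{i\ge n}\mathcal E_i.$$

In Section 2 we deduce Theorem 1.9 from the urn results. Section 3 proves the urn theorems from Theorem 1.11 and Lemma 4.1, both of which are proved independently in Section 4.

## 2. Trees and walks: Proof of Theorem 1.9

**Lemma 2.1.** *Let $\alpha\ge1$ and $\nu>0$. Let $N$ be a nonnegative integer-valued random variable, and given $N$ let $X\sim{\rm Bi}(N,1/2)$. Then*
$$d_{\rm K}\big(\mathscr L(2X/\nu),{\rm GG}(\alpha,2)\big)\le d_{\rm K}\big(\mathscr L(N/\nu),{\rm GG}(\alpha,2)\big)+C_\alpha/\nu.$$

*Proof.* Let $G$ be the tail function of ${\rm GG}(\alpha,2)$, so that $G'(y)$ and $yG''(y)$ are bounded. Let $S_j$ be the time of the $j$th head in fair coin tossing, independent of $N$. Then $\mathbb P[X\ge j]=\mathbb P[N\ge S_j]$, which differs from $\mathbb EG(S_j/\nu)$ by at most the distance on the right. Since $S_j\ge j$ and $S_j$ has mean and variance $2j$, Taylor's formula gives
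$$|\mathbb EG(S_j/\nu)-G(2j/\nu)|\le\frac{C\nu}{j}\cdot\frac{2j}{\nu^2}.$$
Passing from the points $2j/\nu$ to all real points costs at most $2\sup|G'|/\nu$. ∎

*Proof of Theorem 1.9.* The lower bounds hold because the statistics are integer valued and the limits have continuous densities. For the upper bounds, let $N^*_{j,k}\sim\mathcal P^1_{j-1}(1,2k)$. Propositions 2.4, 3.1 and 3.3 of PRR state that:

- $T_{n,k}-k\sim{\rm Bi}(N^*_{n-k,k}-2k+1,\,1/2)$;
- $S^e_{2n}(U')\sim{\rm Bi}(N^*_{n-1,1},\,1/2)$, for $U'$ uniform on $\{0,\ldots,2n-1\}$;
- $(S^m_{2n+1}(2n+1)-1)/2\sim{\rm Bi}(N^*_{n,1}-1,\,1/2)$;
- $S^m_{2n+2}(2n+2)/2$ has the law ${\rm Bi}(N^*_{n,1},\,1/2)$ conditioned to be positive.

For $l=1$, $g_n$ is a constant multiple of $\sqrt n\,(1+O(1/n))$, so $\nu_n=2\sqrt n+O(1)$. Bounded changes in the variable or in its scaling factor change the distance by $O(n^{-1/2})$, because $\varphi(y)$ and $y\varphi(y)$ are bounded. Replacing $U'$ by $U$ costs $O(1/n)$. The event removed by the conditioning has probability $\mathbb E2^{-N^*_{n,1}}=O(n^{-1/2})$, by Theorem 1.2. The claims now follow from Theorem 1.7(i) and Lemma 2.1. ∎

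## 3. Proof of the urn theorems

In Sections 3.1 and 3.2, the constants $c$, $C$ and those implicit in $\asymp$ are absolute. A superscript $[m]$ refers to the urn with $w+m$ in place of $w$ and the same $(a_i)$. Put
$$\epsilon_i=\frac1{g_i}-\frac1{g_{i+1}}=\frac1{s_ig_{i+1}},\qquad q_i=1-\frac{wg_i}{s_i},\qquad\delta_n=1-\frac{\sigma_n^2}{\sigma^2},\qquad d_n=(1+g_n^2\sigma_n^2)^{1/2}.$$
Thus $q_i$ is the expected proportion of black weight, and $\sum_{i\ge n}\epsilon_i=1/g_n$.

### 3.1. Variances and mass functions

**Lemma 3.1.** *Let $w\ge1$. Parts* (i) *and* (ii) *allow $b=0$.*

(i) *The sequence $q_i$ is nondecreasing. If $-w/2\le m\le w$, then $q_i/2\le q_i^{[m]}\le2q_i$, $g_i^{[m]}\asymp g_i$ and $\epsilon_i^{[m]}\asymp\epsilon_i$.*

(ii) *We have $\frac12wq_i\epsilon_i\le\sigma_{i+1}^2-\sigma_i^2\le wq_i\epsilon_i$.*

(iii) *If $b\ge1$, then $wq_i\ge1/2$, $\sigma_i^2\le wq_i$, $1/4\le\sigma^2\le w$, and*
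$$\tfrac14(\hat\sigma_j^2-\hat\sigma_i^2)\le\sigma_j^2-\sigma_i^2\le2(\hat\sigma_j^2-\hat\sigma_i^2)+1/g_i,\qquad 0\le i<j\le\infty.\tag{3.1}$$
*Moreover, $1/(3g_n)\le\delta_n\le8R_n$. If $b\ge2$, then $\delta_n\asymp R_n$.*

*Proof.* (i) Since $s_j-a_j=s_{j-1}+1$,
$$1-q_i=\prod_{j=0}^i(1-a_j/s_j),\tag{3.2}$$
so $q_i$ is nondecreasing. The shift by $m$ changes each $s_j$ by a factor in $[1/2,2]$. For $x_j\in[0,1]$ we have $1-\prod(1-x_j/2)\ge\frac12(1-\prod(1-x_j))$, and this gives the comparison of $q_i^{[m]}$ with $q_i$. Also $|\log(g_i^{[m]}/g_i)|\le2w\sum_js_j^{-2}\le4$, which gives the other two comparisons.

(ii) By (1.1), $\mathbb E[N_i(s_i-N_i)]=wg_i(s_i+1)q_i^{[1]}$. Hence
$$\sigma_{i+1}^2-\sigma_i^2=\frac{\mathbb E[N_i(s_i-N_i)]}{s_i^2g_{i+1}^2}=wq_i^{[1]}\epsilon_i,\tag{3.3}$$
and $q_i/2\le q_i^{[1]}\le q_i$.

(iii) We have $wq_i\ge wq_0=wb/(w+b)\ge1/2$. Summing (ii) gives $\sigma_n^2\le wq_n$ and $\sigma^2-\sigma_n^2\ge wq_n/(2g_n)$. These imply the bounds on $\sigma^2$ and the inequality $\delta_n\ge(1-\delta_n)/(2g_n)$, so $\delta_n\ge1/(3g_n)$.

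Next, $q_i=\hat q_i+g_i/s_i$ and $wg_i/s_i\le1$. Applying (ii) to both urns gives (3.1). In particular $\hat\sigma\le2\sigma$, and then (3.1) gives $\delta_n\le8R_n$.

Finally, $s_0g_i\le s_i$ implies $q_i\ge bg_i/s_i$. If $b\ge2$, it follows that $\hat q_i\ge q_i/2$, so the variance increments of the two urns are comparable. Therefore $(\hat\sigma-\hat\sigma_n)/\sigma\asymp\delta_n$, and $R_n\asymp\delta_n$. ∎

The first identity below extends Lemma 4.2 of PRR to real $m$.

**Lemma 3.2.** *For $m>-w$ and $x\ge w$,*
$$p_n^{[m]}(x+m)=p_n(x)\,\frac{\Gamma(x+m)\Gamma(w)}{\Gamma(x)\Gamma(w+m)}\prod_{i<n}\frac{s_i}{s_i+m}.\tag{3.4}$$
*If $b\ge1$, then for all $x\in w+\mathbb Z$,*
$$x\,\Delta p_n(x)=(w-1)p_n(x+1)-w\,\hat p_n(x+1).\tag{3.5}$$

*Proof.* A given sequence of $n$ colors with $k$ white draws has probability $w(w+1)\cdots(w+k-1)/\prod_{i<n}s_i$, multiplied by black weights that do not depend on $w$. This proves (3.4).

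Let $Qp(x)=(x-1)p(x-1)-xp(x)$. Both $p_n$ and $\hat p_n$ evolve by $p_{n+1}=(I+Q/s_n)p_n$, and $\hat p_0=(I+Q/w)p_0$. These operators commute, so $\hat p_n=(I+Q/w)p_n$, which is (3.5). ∎

The induction in the next proof is the classical one for triangular arrays; see Kurtz (1972).

**Lemma 3.3.** *If $w,b\ge1$, then $p_n$ is log-concave, each of its modes is within $Cd_n$ of $wg_n$, and*
$$p_n(x)\le Cd_n^{-1}\exp(-c|x-wg_n|/d_n).$$

*Proof.* Suppose $p=p_n$ is log-concave. For $w+1\le x\le w+n$, put $\alpha=s_n-x\ge1$ and $\beta=x-1\ge1$. The function $P=s_np_{n+1}$ satisfies $P(x)=\alpha p(x)+\beta p(x-1)$, and
$$\begin{aligned}P(x+1)P(x-1)&=\big[(\alpha-1)p(x+1)+(\beta+1)p(x)\big]\big[(\alpha+1)p(x-1)+(\beta-1)p(x-2)\big]\\&\le(\alpha^2-1)p(x)^2+(\beta^2-1)p(x-1)^2+(2\alpha\beta+2)p(x)p(x-1)\\&=P(x)^2-(p(x)-p(x-1))^2.\end{aligned}$$
Log-concavity follows by induction.

Let $x_0$ be a mode, $H=p(x_0)$ and $k=\lceil e/H\rceil$. The total mass is one, so $p(x_0\pm k)\le H/e$. Log-concavity then gives $p(x)\le He^{1-|x-x_0|/k}$. Hence $|wg_n-x_0|\le C/H$ and $d_n\le C/H$. Chebyshev's inequality gives $H\ge c/d_n$, and the claims follow. ∎

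The following estimate is the main step toward uniform constants.

**Lemma 3.4.** *Suppose that $w,b\ge1$ and $\sigma_n\ge\sigma/2$. For $x\in w+\mathbb Z$ and $z=(x-wg_n)/d_n$,*
$$|x\,\Delta p_n(x)|\le C\,\frac w\sigma\,(1+|z|)\big(p_n(x+1)+\hat p_n(x+1)\big).$$

*Proof.* By Lemma 3.1, $d_n\asymp g_n\sigma_n\asymp g_n\sigma$ and $w/\sigma\ge1$. Let $m=\lceil K(w/\sigma)(1+|z|)\rceil$, where $K\ge1$ is an absolute constant to be chosen. If $m>w/2$, the claim follows from (3.5).

Suppose $m\le w/2$, so that $w\ge2$. For integers $|j|\le m$, let $X_j=N_n^{[j]}-j$. By (3.4), the law of $X_{j+1}$ is that of $X_j$ biased by $X_j+j$. Therefore
$$\mathbb EX_{j+1}-\mathbb EX_j=\frac{\operatorname{Var}N_n^{[j]}}{\mathbb EN_n^{[j]}}\asymp\frac{d_n^2}{wg_n}\asymp\frac{d_n\sigma}w,$$
where the first comparison uses Lemma 3.1(i) and (ii). Thus $\mathbb EX_m-wg_n$ and $wg_n-\mathbb EX_{-m}$ are both at least $cK(1+|z|)d_n$.

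By Lemma 3.3, the laws of $X_m$ and $X_{-m}$ are log-concave, with modes within $Cd_n$ of their means. If $K$ is large enough, the modes of $X_m$ are at least $x+1$ and those of $X_{-m}$ are at most $x$. In particular, $x$ and $x+1$ lie in the support of $p_n$. Comparing the masses at these two points by (3.4), we obtain
$$(x-m)p_n(x+1)\le xp_n(x)\le(x+m)p_n(x+1).$$
So $|x\Delta p_n(x)|\le mp_n(x+1)$, as required. ∎

**Lemma 3.5.** *There is an absolute constant $K\ge1$ with the following property. If $w,b\ge1$ and $\phi(y)=-\exp\{-(y-w)^2/(2K^2\sigma^2)\}$, then*
$$\mathbb E\phi(W)-\mathbb E\phi(W_n)\ge\delta_n/(4K^2).$$

*Proof.* Put $\pi_i=N_i/s_i$ and $z_i=(N_i-wg_i)/d_i$. If $|y-W_i|\le1/g_i$, then $|y-w|\le\sqrt5\,\sigma(1+|z_i|)$. Using $(1-u^2)e^{-u^2/2}\ge1-3u^2/2$ to bound $\phi''$, Taylor's formula and the martingale property give
$$\mathbb E\phi(W_{i+1})-\mathbb E\phi(W_i)\ge\frac1{2K^2\sigma^2g_{i+1}^2}\,\mathbb E\Big[\pi_i(1-\pi_i)\Big(1-\frac{8(1+|z_i|)^2}{K^2}\Big)\Big].$$
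Lemma 3.1 gives $d_i\le Cwg_iq_i$ and, with (3.3), $\mathbb E[\pi_i(1-\pi_i)]\ge wg_iq_i/(2s_i)$. Hence
$$\pi_i(1-\pi_i)\le q_i(1-q_i)+d_i|z_i|/s_i\le C(1+|z_i|)\,\mathbb E[\pi_i(1-\pi_i)].$$
By Lemma 3.3, $\mathbb E(1+|z_i|)^3\le C$. For large $K$, the increment above is therefore at least $(\sigma_{i+1}^2-\sigma_i^2)/(4K^2\sigma^2)$. Sum over $i\ge n$. ∎

### 3.2. Proof of Theorem 1.1

We first note that Lemma 3.3, and Lemma 3.5 when $\hat\sigma>0$, also apply to the hatted urn. This is clear if $b\ge2$. If $b=1$, the hatted urn is deterministic until the first time $\tau$, if any, with $A_\tau>1$. From then on it is an urn with initial black weight $A_\tau-1\ge1$, and restarting at $\tau$ only rescales its martingale.

*Upper bound.* If $\sigma_n<\sigma/2$, then $R_n\ge\delta_n/8\ge c$ and there is nothing to prove. So assume $\sigma_n\ge\sigma/2$, and let $i\ge n$. Then $g_i\le4d_i$ and $\hat d_i\le2d_i$, and Lemma 3.3 gives $\|p_i\|\le C/g_i$.

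For $0\le x\le s_i$, put $z=(x-wg_i)/d_i$ and $\hat z=(x-(w+1)g_i)/\hat d_i$. Then $1+|z|\le C(1+|\hat z|)$ and
$$1-x/s_i=q_i-zd_i/s_i=\hat q_i-\hat z\hat d_i/s_i.$$
Applying Lemma 3.3 to both urns, and then using $q_i=\hat q_i+g_i/s_i$, we find
$$(1+|z|)\Big(1-\frac x{s_i}\Big)\big(p_i(x+1)+\hat p_i(x+1)\big)\le C\Big(\frac{q_i}{d_i}+\frac{\hat q_i}{\hat d_i}+\frac1{s_i}\Big)\le C\Big(\frac{\hat q_i}{\hat d_i}+\frac1{s_i}\Big).$$
Lemma 3.4 and the inequality $w/s_i\le1/g_i$ now yield
$$\mathcal E_i\le\frac C\sigma\cdot\frac{w\hat q_i}{s_i\hat d_i}+C\epsilon_i.$$
By (3.3), $\hat\sigma_{i+1}^2-\hat\sigma_i^2\le g_i^{-2}$, so $\hat\sigma_i\le\hat\sigma_{i+1}\le\hat d_i/g_i$. Lemma 3.1(ii) then gives
$$\frac{w\hat q_i}{s_i\hat d_i}\le\frac{2g_{i+1}(\hat\sigma_{i+1}^2-\hat\sigma_i^2)}{\hat d_i}\le8(\hat\sigma_{i+1}-\hat\sigma_i).$$
Thus $\sum_{i\ge n}\mathcal E_i\le CR_n$, and Theorem 1.11 gives $D_n\le CR_n$. Since $\sigma_i\to\sigma$, this also shows that $\sum_i\mathcal E_i<\infty$, so $D_n\ge\|p_n\|/2$ for every $n$.

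*Lower bound.* The function in Lemma 3.5 has total variation $2$. Hence
$$D_n\ge c\delta_n\ge c/(3g_n).\tag{3.6}$$
It remains to show that $(\hat\sigma-\hat\sigma_n)/\sigma\le CD_n$. If $\hat\sigma\le1/g_n$, this follows from (3.6). If $\hat\sigma\ge1$, then (3.1) gives $\sigma^2\le3\hat\sigma^2$ and
$$\hat\sigma-\hat\sigma_n\le4(\sigma^2-\sigma_n^2)/\hat\sigma\le C\sigma\delta_n,$$
so (3.6) again suffices.

Suppose finally that $1/g_n<\hat\sigma<1$. Let $\phi$ be the function of Lemma 3.5 for the hatted urn, centered at $w+1$ with scale $K\hat\sigma$. Put $\psi(y)=\phi(y)+y\phi'(y)/w$, which has total variation at most $C/\hat\sigma$. Summing (3.5) by parts gives
$$\mathbb E\phi(\hat W_n)=\mathbb E\Big[\phi(W_n)+\frac{N_n}w\big(\phi(W_n+1/g_n)-\phi(W_n)\big)\Big].$$
For $y\ge0$ we have $(y/w)\sup_{[y,y+1/g_n]}|\phi''|\le C\hat\sigma^{-2}e^{-|y-w-1|/\hat\sigma}$. Therefore
$$|\mathbb E\phi(\hat W_n)-\mathbb E\psi(W_n)|\le\frac{C\|p_n\|}{g_n\hat\sigma^2}\sum_{x\in w+\mathbb Z}e^{-|x/g_n-w-1|/\hat\sigma}\le\frac{C\|p_n\|}{\hat\sigma}.$$
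The same bound holds at all later times, so $\mathbb E\phi(\hat W)=\mathbb E\psi(W)$. Lemma 3.5 now gives
$$c\Big(1-\frac{\hat\sigma_n^2}{\hat\sigma^2}\Big)\le\mathbb E\phi(\hat W)-\mathbb E\phi(\hat W_n)\le\frac{C(D_n+\|p_n\|)}{\hat\sigma}\le\frac{CD_n}{\hat\sigma}.$$
Hence $\hat\sigma-\hat\sigma_n\le CD_n\le2C\sigma D_n$. The statement for $b\ge2$ follows from Lemma 3.1(iii). ∎

### 3.3. Proof of Theorem 1.2

In this subsection and the next, constants may depend on the urn. We use two observations.

- If $w,b\ge1$, then $d_n\asymp g_n$, so $\|p_n\|\le C/g_n$ by Lemma 3.3.
- Conditionally on $N_M$, the process $(N_{M+i})_{i\ge0}$ is an urn with white weight $N_M\ge w$, black weight at least $A_M$, and growth factors $g_{M+i}/g_M$. So for $n\ge M$, $p_n$ is a fixed finite mixture of the mass functions of such urns.

We have $p_n(w)=\prod_{i<n}(1-w/s_i)\asymp g_n^{-w}$ and $p_n(w+n)=\prod_{i<n}(1-A_i/s_i)$. Chebyshev's inequality gives $\|p_n\|\ge c/g_n$. Hence $\|p_n\|\ge cr_n$. Also $r_{i+1}\le(1-c/s_i)r_i$, so $\sum_{i\ge n}r_i/s_i\le Cr_n$. By Theorem 1.11, it suffices to prove that
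$$s_n\mathcal E_n\le Cr_n\quad\text{for all large }n.\tag{3.7}$$

*Case 1: $A_M\ge2$ for some $M$.* Since $\mathcal E_n$ is convex in $p_n$, it suffices by conditioning to show that $s_n\mathcal E_n\le Cg_n^{-\min(1,w)}$ when $b\ge2$. In that case $\|\hat p_n\|\le C/g_n$. If $w\ge1$, then also $\|p_n\|\le C/g_n$. If $w<1$, then (3.5) shows that $p_n$ is nonincreasing on $x\ge w$, so $\|p_n\|=p_n(w)\le Cg_n^{-w}$. In either case (3.5) gives $s_n\mathcal E_n\le C(\|p_n\|+\|\hat p_n\|)$, as required.

*Case 2: $A_n<2$ for all $n$.* Now $s_n\asymp g_n\asymp n$. Consider first the urn with initial white weight $1$ and the same $(a_i)$. Let $t_n=n+1+A_n$ be its total weight, and let $P_n(j)$ be the probability of exactly $j$ black draws among the first $n$. Then
$$t_nP_{n+1}(j)=(n+1-j)P_n(j)+(A_n+j-1)P_n(j-1).$$
Put $H_n(j)=(A_n+j)P_n(j)-(j+1)P_n(j+1)$, so that $H_n(-1)=0$. Substitution gives
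$$H_{n+1}(j)=a_{n+1}P_{n+1}(j)+\frac{(n-j)H_n(j)+(A_n+j)H_n(j-1)}{t_n},\qquad0\le j\le n.$$
The two coefficients in the numerator sum to $t_n-1$. By induction,
$$0\le H_n(j)\le\sum_{i=1}^na_i\|P_i\|\prod_{k=i}^{n-1}(1-1/t_k),\qquad0\le j<n.$$

If some $A_M\ge1$, then $\|P_i\|\le C/i$ by the two observations above, and so $H_n(j)\le C/n$. Otherwise, $H_n\ge0$ shows that $P_n$ is nonincreasing. Then $P_n(j)\le1/(j+1)$ and $\|P_i\|=P_i(0)=\prod_{k<i}(1-A_k/t_k)$, so $H_n(j)\le P_n(0)$. In both situations $P_n(j)\le C/n$ for $j\ge n/2$, and
$$\|P_n\|+\max_{0\le j<n}(j+1)|\Delta P_n(j)|\le C\big(1/n+P_n(0)\big).\tag{3.8}$$

For general $w$, (3.4) gives $p_n(w+k)=u_kP_n(n-k)$ for $0\le k\le n$, where
$$u_k\asymp\Big(\frac{k+1}n\Big)^{w-1},\qquad\frac{u_{k+1}}{u_k}=\frac{w+k}{k+1}.$$
In particular, the right side of (3.8) is at most $Cr_n$. Treating $k\le n/2$ and $k>n/2$ separately, we obtain $\|p_n\|\le Cr_n$.

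For $x=w+k$ with $0\le k<n$, put $j=n-k-1$. Then
$$\Delta p_n(x)=-u_k\Delta P_n(j)+\frac{w-1}x\,p_n(x+1),\qquad s_n\chi(x/s_n)\le\frac{C(k+1)(j+1)}n.$$
By (3.8), $s_n\chi(x/s_n)|\Delta p_n(x)|\le Cr_n$. The same holds at $x=w-1$ and $x=w+n$, where $s_n\chi(x/s_n)\le C$. This proves (3.7). ∎

### 3.4. Proof of Theorem 1.3

**Lemma 3.6.** *If $w\ge1$ and $b\ge3$, then $W$ has a density $f$ that is continuous on $[0,\infty)$ and continuously differentiable on $(0,\infty)$. Both $f(y)$ and $yf'(y)$ tend to $0$ at infinity, $yf'(y)\to0$ as $y\to0$, and $f(0)=0$ if $w>1$. Uniformly in $x\ge w$, with $y=x/g_n$,*
$$g_np_n(x)=f(y)+o(1),\qquad g_nx\,\Delta p_n(x)=yf'(y)+o(1).\tag{3.9}$$

*Proof.* Assume at first only that $b\ge2$. Lemma 3.3 gives $g_np_n(x)\le Ce^{-cy}$. Comparing by (3.4) with urns of initial white weight $1$ gives $g_np_n(x)\le Cy^{w-1}$ and $g_n\hat p_n(x)\le Cy^w$. By (3.5),
$$g_n^2|\Delta p_n(x)|\le C\big((w-1)y^{w-2}+y^{w-1}\big),\qquad x\ge w,$$
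and the right side is locally integrable on $[0,\infty)$.

Interpolate the values $g_np_n(x)$ linearly as a function of $y$, and extend by a constant on $[0,w/g_n]$. The resulting functions are bounded, equicontinuous on compact sets, and uniformly small at infinity. Every subsequential limit is a density of $W$. Hence they converge uniformly to a continuous density $f$, and $f(0)=0$ if $w>1$.

If $b\ge3$, the same argument applies to the hatted urn and gives a density $\hat f$ with $\hat f(0)=0$. By (3.5),
$$g_nx\,\Delta p_n(x)=(w-1)f(y)-w\hat f(y)+o(1)$$
uniformly. The derivatives of the interpolations therefore converge locally uniformly on $(0,\infty)$, and $yf'=(w-1)f-w\hat f$. All the claims follow. ∎

*Proof of Theorem 1.3.* The expansion (1.3) is linear in the law and is unchanged by the rescaling that occurs when the urn is restarted. By conditioning on a suitable $N_M$, we may assume $b\ge3$. Since $\rho W\le1$, we have $\rho y\le1$ on the support of $f$. Thus $h=(1-2\rho y)f+(1-\rho y)yf'$ is uniformly continuous, vanishes at infinity and satisfies $h(0)=f(0)$.

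First let $t\in w+\mathbb Z$ with $w\le t\le s_n$. For $i\ge n$, put $t_i=yg_i$ and $\pi_i=t_i/s_i$. Then $t_{i+1}=t_i+\pi_i$ and $1\ge\pi_i\downarrow\rho y$. Apply Lemma 4.1 at each step, and denote the quantities appearing there by $x_i$ and $\kappa_i$. We have $x_i\ge w$ and $|x_i-t_i|\le1$. By (3.9) and uniform continuity, uniformly in $y$ as $i\to\infty$,
$$g_ip_i(x_i)=f(y)+o(1),\qquad g_i\Delta p_i(x_i)=o(1),\qquad g_it_i\Delta p_i(x_i)=yf'(y)+o(1).$$
Since $\kappa_i\le t_i/s_i$ and $\sum_{i\ge n}1/(s_ig_i)\sim1/g_n$, summing (4.1) gives
$$\mathbb P[W\le y]-\mathbb P[N_n\le t]=\sum_{i\ge n}\Big(\frac{\kappa_if'(y)}{g_i^2}-\frac{\pi_if(y)}{s_ig_i}\Big)+o(1/g_n).$$

Now substitute $\kappa_i=\frac12\pi_i(1-\pi_i)+\omega(t_{i+1})-\omega(t_i)$ from (4.2). By summation by parts, the terms containing $\omega$ contribute at most
$$\frac{|f'(y)|}{g_n^2}=\frac{|yf'(y)|}{tg_n}.$$
This is $o(1/g_n)$ uniformly, because $t=yg_n\ge1$ and $yf'(y)$ is bounded and vanishes at $0$. In the remaining terms we may replace $\pi_i$ by $\rho y$, since $\pi_i\to\rho y$ uniformly for bounded $y$, and $f$ and $yf'$ vanish at infinity. We obtain
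$$\mathbb P[W\le y]-\mathbb P[N_n\le t]=\frac1{g_n}\Big(\frac12(1-\rho y)yf'(y)-\rho yf(y)\Big)+o(1/g_n)=\frac{h(y)-f(y)}{2g_n}+o(1/g_n).$$
This is (1.3) for such $t$.

At $t=w+n+1\le s_n$ and beyond, $p_n$ vanishes, so $f$ and $h$ are $o(1)$ there by (3.9). The expansion at this point gives $\mathbb P[W>t/g_n]=o(1/g_n)$, and (1.3) follows for all larger $t$. Between lattice points, the left side of (1.3) is constant, while $\mathbb P[W\le y]$ increases by $\{t-w\}f(y)/g_n+o(1/g_n)$. For $0\le t<w$, (1.3) follows directly from $h(0)=f(0)$, with $f(0)=0$ if $w>1$.

Finally, $\{t-w\}$ runs through $[0,1)$ on every $y$-interval of length $1/g_n$. Taking the supremum in (1.3) gives the limit of $g_nD_n$. ∎

### 3.5. Proof of Theorem 1.7

By the convergence theorem of PRR, $W$ has the law of $wZ/\mathbb EZ$. So the distance in (i) is $D_n$.

(i) All constants in this part are absolute. Put $L_n=\min\{l,\log(e+n/(w+l))\}$ and $n'=\max(n,l)$. Since $0<s_i-w-i(l+1)/l\le1$,
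$$g_n\asymp(1+n/w)^{l/(l+1)},\qquad g_l\asymp1+l/w.$$
By (3.2), $\hat q_i=0$ for $i<l$, while for $i\ge l$,
$$\hat q_i\asymp\min\Big\{1,\sum_{1\le k\le i/l}\frac1{w+kl}\Big\}\asymp\frac1l\min\Big\{l,\ \log\Big(1+\frac i{w+l}\Big)\Big\}.$$
Thus $l\hat q_i\ge cL_n$ for $i\ge2n'+w$, and $l\hat q_i\le C(L_n+\log(g_i/g_{n'}))$ for $i\ge n'$. Moreover $g_{2n'+w}\asymp g_{n'}$, and
$$\sum_{i\ge n'}\epsilon_i\log(g_i/g_{n'})\le\int_{g_{n'}}^\infty u^{-2}\log(u/g_{n'})\,du=\frac1{g_{n'}}.$$
Lemma 3.1(ii) therefore gives
$$\hat\sigma^2-\hat\sigma_n^2\asymp\frac{wL_n}{l\,g_{n'}}.$$
Taking $n=0$ gives $\hat\sigma^2\asymp w^2/(l(w+l))$. By Lemma 3.1(iii), $\sigma^2\asymp1+\hat\sigma^2\asymp(w+l)/l$, so $\sigma\hat\sigma\asymp w/l$. Hence
$$R_n\asymp\frac1{g_n}+\frac{L_n}{g_{n'}}\asymp\frac{L_n}{g_n},$$
where we used $L_n\asymp1$ for $n<l$. Theorem 1.1 completes the proof of (i).

(ii) By (1.1),
$$\mathbb E[N_n(N_n+1)\cdots(N_n+l)]=\nu_n^{l+1}\,\mathbb EZ^{l+1}\,(1+O(1/n)).$$
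Since $\nu_n=o(n)$, expanding the product and using convergence of moments gives
$$\mathbb EN_n^{l+1}=\nu_n^{l+1}\mathbb EZ^{l+1}-\tfrac12l(l+1)\nu_n^l\,\mathbb EZ^l+o(\nu_n^l).$$
As $\mathbb EZ^{l+1}=w/(l+1)$, it follows that $\mu_n=\nu_n-\gamma+o(1)$.

Here $\rho=0$ and $(y\varphi(y))'=(w-(l+1)y^{l+1})\varphi(y)$. Rescaling (1.3), we find that uniformly in $t\ge0$, with $y=t/\mu_n$,
$$\mathbb P[N_n\le t]-\mathbb P[Z\le y]=\frac{\varphi(y)}{\mu_n}\Big[\frac12-\{t\}-\frac12\big(w+2\gamma y-(l+1)y^{l+1}\big)\Big]+o(1/\mu_n).$$
Taking the supremum proves (ii). ∎

## 4. Interpolation and proof of Theorem 1.11

Let $F_i$ be the function that equals $\mathbb P[N_i\le x]$ at each $x\in w+\mathbb Z$ and is linear between these points. Put $\omega(t)=\frac12\{t-w\}(1-\{t-w\})$.

**Lemma 4.1.** *Let $s=s_i$, $0\le t\le s$, $\pi=t/s$ and $t'=t+\pi$. Write $t'=x+\theta$ with $x\in w+\mathbb Z$ and $0\le\theta<1$. Then*
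$$F_{i+1}(t')-F_i(t)=\Big(\kappa-\frac\eta s\Big)\Delta p_i(x)-\frac\pi s\,p_i(x),\tag{4.1}$$
*where $\kappa=\min(\theta,\pi)-\theta\pi\in[0,\pi(1-\pi)]$ and $\eta=\theta(1+\pi-\theta)\in[0,1]$. Moreover,*
$$\kappa=\tfrac12\pi(1-\pi)+\omega(t')-\omega(t).\tag{4.2}$$

*Proof.* At each lattice point $u$, we have $F_{i+1}(u)=F_i(u)-up_i(u)/s$. Interpolating between $x$ and $x+1$ gives
$$F_{i+1}(t')=F_i(x)+\theta p_i(x+1)-\frac1s\big[t'p_i(x)+\theta(x+1)\Delta p_i(x)\big].$$
Since $t=x+\theta-\pi$ lies in $[x-1,x+1)$,
$$F_i(t)=F_i(x)+(\theta-\pi)p_i(x)+\max(\theta-\pi,0)\,\Delta p_i(x).$$
Subtracting, and using $t'=s\pi+\pi$ and $x+1=s\pi+1+\pi-\theta$, gives (4.1). For (4.2), substitute $\{t-w\}=\theta-\pi$ if $\theta\ge\pi$, and $\{t-w\}=1+\theta-\pi$ otherwise. ∎

*Proof of Theorem 1.11.* Let $y\ge0$ and $t=yg_i$, so that $yg_{i+1}=t+t/s_i$. If $t>s_i$, then $F_i(yg_i)=F_{i+1}(yg_{i+1})=1$. Otherwise Lemma 4.1 applies. Since $|x-t|\le1$ and $\chi$ is $1$-Lipschitz, we have $\kappa\le\chi(x/s_i)+1/s_i$. Also $|\Delta p_i(x)|\le\|p_i\|$. Therefore
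$$\sup_{y\ge0}|F_{i+1}(yg_{i+1})-F_i(yg_i)|\le\mathcal E_i.$$

It follows that $F_i(yg_i)$ converges uniformly on $[0,\infty)$ to a continuous function. This function agrees with $\mathbb P[W\le y]$ at all continuity points of the latter, and hence everywhere. It vanishes at $0$, because $F_i(0)\le p_i(w)=\prod_{j<i}(1-w/s_j)\to0$. So $W$ has no atoms, which gives $D_n\ge\|p_n\|/2$. The upper bound follows by summing the last display over $i\ge n$ and using $|\mathbb P[N_n\le t]-F_n(t)|\le\|p_n\|$. ∎
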